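\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Minimax estimation with unordered observations\\ of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An unordered $k$-tuple is what remains of a random vector when the labels of its components are lost. We determine how accurately the $k$ component means can be recovered from $n$ such tuples, for all $n$ and $k$ and with no restriction on the means. For independent normal errors, the minimax risk in the Wasserstein distance is of order $n^{-1/(2k)}/k$ when $k\le\log n$, of order $\sqrt{\log(ek/\log n)}/\log n$ when $\log n\le k\le n$, and of order $1/\sqrt{\log n}$ when $k\ge n$. When $k/\log n\to\infty$ we also find the exact constant, which has phase transitions at $k=n^{1/3},n^{1/5},n^{1/7},\ldots$. Unknown unequal variances do not change the order of the risk, and an unknown common correlation changes it only for pairs and triples. We further obtain the minimax rate when the error distributions are unknown and different. In that case uniformly consistent estimation is possible if and only if $\log k=o(\log n)$. The proofs show that unordered tuples can substitute for labelled replicates, and they quantify the cost of the substitution from both sides.
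\end{abstract}

\section{Introduction}

Suppose that each experimental unit has $k$ subunits, with responses
\begin{equation}\label{model}
X_{ia}=\mu_a+\varepsilon_{ia},\qquad i=1,\ldots,n,\quad a=1,\ldots,k,
\end{equation}
where the error vectors of the $n$ units are independent and identically distributed (i.i.d.) with mean zero. The subunits cannot be told apart, so the record for unit $i$ is the vector $Y_i=(Y_{i1},\ldots,Y_{ik})$ of order statistics of $X_{i1},\ldots,X_{ik}$. The mean vector $\mu\in\R^k$ can be recovered at best up to a permutation. With $F_\mu(x)=\#\{a:\mu_a\le x\}$, the natural loss is the Wasserstein distance
\begin{equation}\label{loss}
d(\mu,\nu)=\min_{\pi}\frac1k\sum_{a=1}^k|\mu_a-\nu_{\pi(a)}|=\frac1k\int|F_\mu(x)-F_\nu(x)|\,dx .
\end{equation}
This paper determines how small this loss can be made.

Such data arise from homologous chromosomes (Hinkley, 1973; Li and Qin, 2011), from the blocks of a blinded trial (van der Meulen, 2005; Miller et al., 2009), and from unmatched features in machine learning (Kirshner et al., 2003). Our starting point is the work of Chen, Li, Qin and Yu (2019) on normal pairs. They derived the null distributions of likelihood ratio tests for homogeneity, allowing for unequal variances and correlation. They also showed that, at a homogeneous model, the maximum likelihood estimators of the means have error $O_p(n^{-1/4})$ if the correlation is known to be zero and $O_p(n^{-1/8})$ if it is unknown. This raises the general question of how much information survives the loss of the labels, and of how the answer depends on $k$ and on what is known about the errors.

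The available answers concern the extremes. With standard normal errors, (\ref{model}) is the orbit recovery model for the symmetric group. For fixed $k$ the first $k$ moments are needed, which leads to the exponent $1/(2k)$ with unspecified dependence of the constants on $k$; see Bandeira et al.\ (2020) and Fan et al.\ (2023). Brunel (2019) gives pointwise rates, and Hundrieser et al.\ (2025) obtain the exponent $1/(2k)$ for equally weighted mixtures with fixed $k$. Results in growing dimension are known for cyclic shifts and rotations of generic signals (Romanov et al., 2021; Dou et al., 2024). At the other extreme, Rigollet and Weed (2019) found the rate $\log\log k/\log k$ for a single tuple with bounded means. One may also pool all the observations and treat them as a sample from a mixture. Normal deconvolution from $nk$ independent draws has Wasserstein rate $\{\log(nk)\}^{-1/2}$ (Dedecker and Michel, 2013).

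We consider four scenarios for the errors within a unit:
\begin{enumerate}
\item[(1)] they are independent $\cN(0,1)$;
\item[(2)] they are independent and normal, with unknown variances $\sigma_a^2\le1$;
\item[(3)] they are independent with variances at most one, and their distributions are otherwise unknown and may differ;
\item[(4)] they are nonsingular jointly normal, with an unknown common variance $\sigma^2\le1$ and an unknown common correlation $\rho$.
\end{enumerate}
The bound on the variances only fixes the unit of measurement. In each scenario we find the minimax risk up to universal constants for all $n$ and $k$. In Scenario 1 we find its exact asymptotic value whenever $k/\log n\to\infty$. For $k=n^{o(1)}$ the risk is of smaller order than the deconvolution rate, and for $k$ a power of $\log n$ it is at most about the square of that rate. Thus it matters which observations came from the same unit, even when the tuples are long.

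Section~\ref{main} states the results, and Section~\ref{est} constructs the estimators. All proofs are in Section~\ref{tech}.

\section{Main Results}\label{main}

Let $n\ge3$ and $k\ge2$. The minimax risk in Scenario $s$ is
\[
R_s(n,k)=\inf_{\hat\mu}\sup\E\,d(\hat\mu,\mu).
\]
The infimum is over possibly randomized estimators based on $Y_1,\ldots,Y_n$. The supremum is over all $\mu\in\R^k$ and all error distributions allowed in the scenario. Put
\[
L=\log n,\qquad \lambda=1+\log^+\frac{\min(k,n)}{L},\qquad
r(n,k)=\begin{cases} n^{-1/(2k)}/k,& k\le L,\\ \sqrt\lambda/L,& k>L.\end{cases}
\]
In the theorems, $\asymp$ means that the ratio of the two sides lies between two positive universal constants.

\subsection{Unordered uncorrelated data}

We begin with the exact risk for long tuples. Define $\Omega>0$ by
\begin{equation}\label{Omega}
\Omega^2=\max_{j=2,3,\ldots}\ j\{L-(j-2)\lambda\}.
\end{equation}

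\begin{theorem}\label{thm1}
Assume Model (\ref{model}). If $n\to\infty$ and $k/\log n\to\infty$, then
\[
R_1(n,k)=\frac{\pi}{2\Omega}\{1+o(1)\}.
\]
\end{theorem}

If in addition $k=n^{o(1)}$, then $\Omega^2\sim L^2/(4\lambda)$, and the theorem reads
\[
R_1(n,k)\sim\frac{\pi\sqrt{\log(k/\log n)}}{\log n}.
\]
If $k=n^{\gamma+o(1)}$ with $\gamma>0$, the maximizer in (\ref{Omega}) changes from $j$ to $j+1$ as $\gamma$ decreases through $1/(2j-1)$; see Table~\ref{tab}. The maximizer is the order of the within-tuple interactions used by our optimal estimator.

\begin{table}[ht]
\caption{The first phases of the minimax risk when $k=n^{\gamma+o(1)}$}\label{tab}
\begin{center}
\begin{tabular}{lcccc}
\hline
Range of $\gamma$ & $[1/3,\infty)$ & $[1/5,1/3]$ & $[1/7,1/5]$ & $[1/9,1/7]$\\ \hline
Optimal order $j$ & 2 & 3 & 4 & 5\\
Limit of $\Omega^2/\log n$ & $2$ & $3-3\gamma$ & $4-8\gamma$ & $5-15\gamma$\\ \hline
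\end{tabular}
\end{center}
\end{table}

The next theorem covers every $n$ and $k$, and it drops the assumption that the error distributions are known and equal.

\begin{theorem}\label{thm2}
Assume Model (\ref{model}). For all $n\ge3$ and $k\ge2$,
\begin{enumerate}
\item[(a)] $R_1(n,k)\asymp R_2(n,k)\asymp r(n,k)$;
\item[(b)] $R_3(n,k)\asymp\sqrt\lambda\,r(n,k)$.
\end{enumerate}
In particular, as $n\to\infty$, $R_3(n,k)\to0$ if and only if $\log k=o(\log n)$.
\end{theorem}

Normality therefore gains nothing in order for $k\le\log n$, and it gains exactly the factor $\sqrt\lambda$ afterwards. In Scenario 3 the pooled distribution does not even identify the means.

\subsection{Unordered correlated data}

Scenario 4 includes a normal random effect of unknown variance shared by the subunits. For $k=2$ it is the correlated equal-variance model of Chen et al.\ (2019).

\begin{theorem}\label{thm3}
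Assume Model (\ref{model}). For all $n\ge3$,
\[
R_4(n,k)\asymp\begin{cases}n^{-1/8},&k=2,3,\\ r(n,k),&k\ge4.\end{cases}
\]
\end{theorem}

Hence the rate $n^{-1/8}$ that Chen et al.\ (2019) obtained at a homogeneous model is the minimax rate for pairs over the whole parameter space. From $k=4$ onward, the unknown correlation costs only a constant factor. We do not treat a completely unknown covariance matrix, and we do not determine the exact constant when $k=O(\log n)$.

\section{Construction of the Estimators}\label{est}

\subsection{Long tuples}

Let the components be independent, and let $P_a$ be the distribution of $X_{1a}$. Suppose that we knew
\[
M_j=\sum_{a=1}^kP_a^{\otimes j}.
\]
We could then compute the expectation, summed over the subunits, of any statistic of $j$ labelled replicates. We estimate $M_j$ without labels as follows.

Consider formal sums of a real number and of finite symmetric signed measures on $\R,\R^2,\ldots,\R^j$. Multiply measures by taking their symmetrized product, and discard all terms of degree above $j$. This defines a commutative algebra. An element with constant term one has an inverse and a logarithm, both given by finite series. The element $V_i=\prod_a(1+\delta_{Y_{ia}})$ is observable. Its expectation is $V=\prod_a(1+P_a)$, and the part of degree $j$ of $\log V$ is $(-1)^{j-1}M_j/j$. We therefore define
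\[
\Lambda(V_1,\ldots,V_n)=\sum_{q=1}^j\frac{(-1)^{q-1}}{q\binom nq}\sum_{\substack{I\subset\{1,\ldots,n\}\\|I|=q}}\ \prod_{i\in I}(V_i-1),
\]
and we let $\hat M_j$ be $(-1)^{j-1}j$ times its part of degree $j$.

Up to normalization, $\hat M_j$ is the unbiased sample factorial cumulant of the tuples, viewed as point processes. The idea that cumulants of order $j$ sharpen a Gaussian blur by $\sqrt j$ comes from fluctuation and antibunching microscopy (Dertinger et al., 2009; Schwartz and Oron, 2012). It is also known there that noise limits the useful order (Vlasenko et al., 2020). What we add is a variance bound that is uniform in $j$ and $k$, together with a matching lower bound for all estimators.

A \emph{rule} is an estimate $G(y,x)$ of the step function $\ind(x\ge\mu_a)$ based on $j$ replicates $y\in\R^j$. We require that
\begin{equation}\label{rule}
|G(y,x)-\ind(x\ge\tilde y)|\le A(y)(1+|x-\tilde y|)^{-2}
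\end{equation}
for some statistics $\tilde y\in[\min_ly_l,\max_ly_l]$ and $A(y)\ge1$, with $A$ integrable under each $P_a^{\otimes j}$. Let $w(y)=\max_ly_l-\min_ly_l$. Given thresholds $B,W\ge1$, let $\cG=\{y:A(y)\le B,\ w(y)\le W\}$ and
\[
\hat F(x)=\frac1n\sum_{i,a}\ind(x\ge Y_{ia})+\int_{\cG}\{G(y,x)-\ind(x\ge y_1)\}\,\hat M_j(dy).
\]
With $c_a(v)=\min\{1,(v-a+1)^+\}$, the estimator is
\begin{equation}\label{muhat}
\hat\mu_a=\int\{\ind(x\ge0)-c_a(\hat F(x))\}\,dx,\qquad a=1,\ldots,k.
\end{equation}

The construction explains (\ref{Omega}). Apart from factors $n^{o(1)}$, the squared relative error of $\hat M_j$ is $e^{(j-2)\lambda}/n$. Deconvolving an average of $j$ replicates up to frequency $T$ multiplies this by $e^{T^2/j}$. The product is small as long as $T^2<j\{L-(j-2)\lambda\}$.

\subsection{Short tuples}\label{short}

Let $p_\nu(z)=\prod_a(z-\nu_a)$. For independent components, $\hat p(z)=n^{-1}\sum_i\prod_a(z-Y_{ia})$ is unbiased for $p_\mu(z)$. Its roots need not be real, so we fit a polynomial with real roots to it. Let $\delta_k=c_0e^{-2k}$, with $c_0$ as in Lemma~\ref{roots} below, and put
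\[
h(\nu)=\inf\Big\{h>0:\ \sup_{\im z\ge h}|\hat p(z)/p_\nu(z)-1|<\delta_k\Big\}.
\]
We take any $\check\mu\in\R^k$ with $h(\check\mu)\le\inf_\nu h(\nu)+1/n$. The function $h$ is upper semicontinuous, so a measurable choice can be made among the rational vectors.

\section{Technical Details}\label{tech}

\subsection{Notation and preparation lemmas}

The letter $C$ denotes a positive constant that may change from line to line. It may depend on an auxiliary number $\epsilon$ once that number is fixed, but never on $n$, $k$ or the model. We write $\E_a$ for expectation over $y\sim P_a^{\otimes j}$, $\phi$ for the standard normal density, and $\cH^2=\int(\sqrt p-\sqrt q)^2$ for the squared Hellinger distance. Lemmas \ref{cumulant}--\ref{roots} serve the upper bounds, and Lemmas \ref{twopoint} and \ref{blanket} serve the lower bounds.

\begin{lemma}\label{cumulant}
Suppose that the components are independent and $1\le j\le L/2$. Let $J\subset\R$ be a Borel set and $m=\sum_aP_a(J)$. If $f$ is measurable, $|f|\le1$, and $f$ vanishes outside $J^j$, then
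\[
\E\int f\,d\hat M_j=\int f\,dM_j,\qquad \var\Big(\int f\,d\hat M_j\Big)\le\frac{16^j}{n}\sum_{s=1}^j\frac{m^s}{s!}.
\]
\end{lemma}

\begin{proof}
We may assume that $f$ is symmetric. For any elements $V_1,\ldots,V_n$ with constant term one,
\begin{equation}\label{polar}
\Lambda(V_1,\ldots,V_n)=\log V+\Lambda(V_1/V,\ldots,V_n/V).
\end{equation}
Indeed, both sides are symmetric and affine in each argument, and both equal $\log V_1$ when all the arguments coincide. By polarization, a symmetric multi-affine map is determined by these diagonal values.

For the observed $V_i$ we have $V_i/V=\prod_a\{1+(\delta_{X_{ia}}-P_a)(1+P_a)^{-1}\}$. For a nonempty set $S$ of pairs $(i,a)$, let $q(S)$ be the number of distinct indices $i$ in $S$. Let $Z_S$ be the integral of $f$ against the part of degree $j$ of
\[
\prod_{(i,a)\in S}(\delta_{X_{ia}}-P_a)(1+P_a)^{-1}.
\]
Expanding (\ref{polar}) gives
\[
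\int f\,d(\hat M_j-M_j)=\sum_{1\le|S|\le j}\pm\frac{j}{q(S)\binom n{q(S)}}\,Z_S .
\]
The variable $Z_S$ depends only on the $X_{ia}$ with $(i,a)\in S$, and it is centered in each of them. Hence the $Z_S$ have mean zero and are mutually orthogonal.

On expanding the inverses, $Z_S$ becomes a signed sum of $\binom{j-1}{|S|-1}\le2^j$ terms. Each term is an orthogonal projection of $f$ evaluated at $j$ independent variables, which include $X_{ia}$ for every $(i,a)\in S$. Thus $\E Z_S^2\le4^j\prod_{(i,a)\in S}P_a(J)$. The sum of these products over all $S$ with $|S|=s$ and $q(S)=q$ is at most $\binom nq(qm)^s/s!$. The variance is therefore at most
\[
j^24^j\sum_{q=1}^j\frac{q^j}{q^2\binom nq}\sum_{s=1}^j\frac{m^s}{s!}.
\]
For $q\le j\le L/2$ we have $q^j/\binom nq\le q^{2j}n^{-q}\le n^{\log q-q}\le1/n$. Since $\sum q^{-2}\le2$ and $2j^2\le4^j$, the claim follows.
\end{proof}

The bias of a rule for subunit $a$ is $b_a=\int|\E_aG(y,x)-\ind(x\ge\mu_a)|\,dx$.

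\begin{lemma}\label{transfer}
Consider the estimator (\ref{muhat}) in Scenario 1, 2 or 3.
\begin{enumerate}
\item[(a)] Let $2\le j\le L/2$, with $j=2$ if $k>n$. Then
\begin{align*}
\E\,d(\hat\mu,\mu)\le{}&\max_a\big[b_a+\E_a\{(2A+w)\ind_{\cG^c}\}\big]+Cn^{-1/4}\\
&+CBW^{5/2}\big\{(16eL/j)^je^{(j-2)\lambda}/n\big\}^{1/2}.
\end{align*}
\item[(b)] Let $c>0$ be a sufficiently small constant, $j=\max\{2,\lfloor cL/\lambda\rfloor\}$ and $B=W=n^{1/10}$. If $n$ is large and $\max_a\E_aA^2\le n^{1/15}$, then
\[
\E\,d(\hat\mu,\mu)\le\max_ab_a+Cn^{-1/30}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Applied to $F_\mu$, formula (\ref{muhat}) returns the sorted means. Since $\sum_a|c_a(v)-c_a(v')|\le|v-v'|$, we get $k\,d(\hat\mu,\mu)\le\|\hat F-F_\mu\|_1$.

Write $D(y,x)=G(y,x)-\ind(x\ge y_1)$, so that $\|D(y,\cdot)\|_1\le2A(y)+w(y)$. By Lemma~\ref{cumulant},
\[
\E\hat F(x)=\sum_a\E_aG(y,x)-\sum_a\E_a\{D(y,x)\ind_{\cG^c}\}.
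\]
Hence $\|\E\hat F-F_\mu\|_1/k$ is bounded by the first term in (a). Next, the empirical distribution function of $X_{1a},\ldots,X_{na}$ has mean absolute error at most $\min\{n^{-1/2},2(x-\mu_a)^{-2}\}$ at $x$. Integrating over $x$ gives the second term.

It remains to bound the fluctuation of the integral over $\cG$. For $u\in\mathbb Z$, let
\[
\cG_u=\cG\cap\{u\le y_1<u+1\},\qquad J_u=[u-W,u+W+1],\qquad m_u=\sum_aP_a(J_u).
\]
Then $\cG_u\subset J_u^j$. On $\cG_u$ we have $|D(y,x)|\le2B\{1+\mathrm{dist}(x,J_u)\}^{-2}$, and the integral of this bound over $x$ is at most $CBW$. Moreover, $\sum_{s=1}^jm_u^s/s!\le(m_u+m_u^2)\Sigma$, where
\[
\Sigma=\sum_{s=0}^{j-2}\frac{k^s}{s!}\le e^{(j-2)\lambda}\sum_{s=0}^j\frac{L^s}{s!}\le e^{(j-2)\lambda}(eL/j)^j .
\]
We apply Lemma~\ref{cumulant} for each $u$ and $x$. The expected $L_1$ norm of the fluctuation is then at most
\[
CBW(16^j\Sigma/n)^{1/2}\sum_u(\sqrt{m_u}+m_u)\le CBW(16^j\Sigma/n)^{1/2}\sum_a\sum_u\sqrt{P_a(J_u)}.
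\]
The variance bound implies $\sum_uP_a(J_u)\{1+(u-\mu_a)^2\}\le CW^3$. By the Cauchy--Schwarz inequality, $\sum_u\sqrt{P_a(J_u)}\le CW^{3/2}$. This proves (a).

In (b), $k>n$ forces $j=2$, so (a) applies. Since $\E_aw^2\le4j$, the set $\cG^c$ has probability at most $Cn^{-2/15}$ under $P_a^{\otimes j}$. The truncation term is thus at most $Cn^{1/30-1/15}$. For small $c$ and large $n$ we have $(16eL/j)^je^{(j-2)\lambda}\le n^{1/5}$, so the last term in (a) is at most $Cn^{-1/20}$.
\end{proof}

We use one classical result of approximation theory. There is a real entire function $H_0$ of exponential type at most one with $\int|H_0(x)-\ind(x\ge0)|\,dx=\pi/2$. This is a rescaling of the best $L_1$ approximation of type $\pi$ to the sign function, whose error is one (Vaaler, 1985).

\begin{lemma}\label{normalrule}
Fix $\epsilon>0$.
\begin{enumerate}
\item[(a)] There is a real Schwartz function $K$ with $\int K=1$ whose Fourier transform $\chi$ is supported in $[-1,1]$, and such that $H(x)=\int_{-\infty}^xK$ satisfies $\int|H(x)-\ind(x\ge0)|\,dx\le\pi/2+\epsilon$.
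\item[(b)] Let $j\ge2$ and $T\ge1$. In Scenarios 1 and 2 there are rules with $b_a\le(\pi/2+\epsilon)/T$ and, respectively,
\[
A=CT^4e^{T^2/(2j)},\qquad A=CT(1+S)^{3/2}e^{T\sqrt{S/j}}.
\]
Here $S=\sum_l(y_l-\bar y)^2$, and $\bar y$ is the mean of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_1$ be the primitive of any real Schwartz function with integral one and spectrum in $[-1,1]$. Then $H_0-H_1$ is integrable and of type at most one. It therefore has spectrum in $[-1,1]$ and bounded derivatives of all orders. Take a real Schwartz function $\psi$ with $\psi(0)=1$ and spectrum in $[-1,1]$. The function $H_1(x)+(H_0-H_1)(x)\psi(\delta x)$ has a Schwartz derivative with spectrum in $[-1-\delta,1+\delta]$. Its $L_1$ error tends to $\pi/2$ as $\delta\to0$. Rescaling proves (a).

For (b), put $\Psi_y(\xi)=e^{\xi^2/(2j)}$ in Scenario 1. In Scenario 2, let $\Psi_y(\xi)$ be the average of $\cosh(\xi U\sqrt{S/j})$ over $U$, the first coordinate of a uniform point on the unit sphere of $\R^{j-1}$. This way of removing an unknown variance is known from replicated deconvolution (McIntyre and Stefanski, 2011). The variable $U\sqrt S$ is $\cN(0,\sigma_a^2)$ and independent of $\bar y$. In both scenarios, therefore,
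\[
\E_a\{\Psi_y(\xi)e^{i\xi\bar y}\}=e^{i\xi\mu_a}.
\]
Let $K_y$ have Fourier transform $\chi(\xi/T)\Psi_y(\xi)$, and put $G(y,x)=\int_{-\infty}^{x-\bar y}K_y$. Then $\E_aG(y,x)=H\{T(x-\mu_a)\}$, which gives the bias bound. Three integrations by parts give
\[
(1+|x|)^3|K_y(x)|\le C\max_{0\le l\le3}\big\|\partial_\xi^l\{\chi(\xi/T)\Psi_y(\xi)\}\big\|_1.
\]
This yields (\ref{rule}) with $\tilde y=\bar y$ and the stated $A$.
\end{proof}

\begin{lemma}\label{roots}
If $c_0\in(0,1/4)$ is a sufficiently small universal constant, then $d(\mu,\nu)\le C\max\{h(\mu),h(\nu)\}/k$ for all $\mu,\nu\in\R^k$.
\end{lemma}

\begin{proof}
Let $h>\max\{h(\mu),h(\nu)\}$. Then $|p_\nu/p_\mu-1|\le3\delta_k$ on the line $\im z=h$. Let $\Delta=F_\mu-F_\nu$, and let $g_h$ be the Cauchy density with scale $h$. The function
\[
\pi(\Delta*g_h)(x)=\sum_a\{\arg(x+ih-\nu_a)-\arg(x+ih-\mu_a)\}
\]
is a continuous argument of $p_\nu/p_\mu$ on that line, and it vanishes at infinity. It is thus the principal argument, and $\|\Delta*g_h\|_\infty\le3\delta_k$.

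Take $K$ from Lemma~\ref{normalrule} with $\epsilon=1$, and put $T=k/h$ and $K_T(x)=TK(Tx)$. Then $K_T=g_h*f_T$, where $f_T(x)=Tf(Tx)$ and $f$ has Fourier transform $\chi(\xi)e^{k|\xi|}$. The $L_2$ norms of this transform and of its derivative are at most $Ce^{2k}$, so $\|f\|_1\le Ce^{2k}$. For small $c_0$ we conclude that $\|\Delta*K_T\|_\infty\le1/2$.

Because $\Delta$ takes integer values, $|\Delta|\le2|\Delta-\Delta*K_T|$ everywhere. Now $\Delta$ is a signed sum of $2k$ unit steps, and smoothing by $K_T$ changes each of them by at most $C/T$ in $L_1$. Hence $\|\Delta\|_1\le Ck/T=Ch$.
\end{proof}

\begin{lemma}\label{twopoint}
Let $s\in\{1,3\}$. Suppose that two models in Scenario $s$ have $k'\le k$ components and mean vectors $\mu$ and $\nu$. Suppose also that their laws for one unordered tuple satisfy $\cH^2\le\eta/n$. Then
\[
R_s(n,k)\ge\frac{k'\lfloor k/k'\rfloor}{2k}(1-\sqrt\eta)\,d(\mu,\nu).
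\]
When $k'=k$, this also holds for $s=4$.
\end{lemma}

\begin{proof}
Form $\lfloor k/k'\rfloor$ blocks, each following one of the two models according to an independent fair coin. Translate the blocks so that their possible means lie in disjoint intervals, and put any remaining means to the right of these intervals. Revealing the block of each observation cannot increase the Bayes risk, and it makes the blocks independent experiments. On the interval of a block, the true counting function has two possible forms, at $L_1$ distance $k'd(\mu,\nu)$. The two laws of the $n$ observations of that block are within $\sqrt\eta$ in total variation. Le Cam's two-point inequality, summed over the intervals in (\ref{loss}), gives the result.
\end{proof}

The last lemma compares two unordered samples in the presence of a common background. The use of such a background is borrowed from the privacy blanket of Balle et al.\ (2019). The orthogonal expansion is related to that of Han and Niles-Weed (2024), who compare a permutation mixture with its i.i.d.\ version or with a mixture that differs in one component. Here many components differ, and we must retain the cancellation among them at every order.

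\begin{lemma}\label{blanket}
Let $f_a$ and $f'_a$, $a=1,\ldots,\ell$, be probability densities bounded by $\kappa$ with respect to a probability measure $Q$. Consider an unordered sample of independent points, with $N$ drawn from $Q$ and one from each $f_a$. Consider also the sample with $f_a'$ in place of $f_a$. Put
\[
\alpha=\sqrt{\ell/N},\qquad \Delta_j=\Big\|\sum_{a=1}^\ell\{f_a^{\otimes j}-(f_a')^{\otimes j}\}\Big\|_{L_2(Q^{\otimes j})},\qquad D=\sum_{j\ge1}\alpha^j\Delta_j.
\]
If $\alpha\kappa\le t\le1/4$ and $D\le1$, then the laws of the two samples satisfy
\[
\cH^2\le4e^{6t\ell}D^2+2\ell e^{-2Nt^2/\kappa^2}.
\]
\end{lemma}

\begin{proof}
List the points in random order. The density of the first sample with respect to $Q^{\otimes(N+\ell)}$ is $p(y)=\E_\pi\prod_af_a(y_{\pi(a)})$, where $\pi$ is a uniform injection of $\{1,\ldots,\ell\}$ into $\{1,\ldots,N+\ell\}$. Primes will refer to the second sample.

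Put $\psi_a=f_a-1$, and let $e_l$ be the symmetrization of $\sum_{a_1<\cdots<a_l}\psi_{a_1}\otimes\cdots\otimes\psi_{a_l}$. Then
\[
p(y)=\sum_{l=0}^\ell\binom{N+\ell}l^{-1}\sum_{|I|=l}e_l(y_I),
\]
and terms with different index sets $I$ are orthogonal. Since $\binom{N+\ell}l\ge\alpha^{-2l}$ for $l\le\ell$, we get
\[
\|p-p'\|_2\le\sum_l\alpha^l\|e_l-e_l'\|_2.
\]
Sequences of symmetric square-integrable functions of $0,1,2,\ldots$ variables form a commutative Banach algebra under the symmetrized tensor product, with the sum of the $L_2$ norms as the norm. The last sum is the distance between $\prod_a(1+\alpha\psi_a)$ and $\prod_a(1+\alpha\psi_a')$ in this algebra. All the $\alpha\psi_a$ and $\alpha\psi'_a$ have norm at most $t$, so
\[
\prod_a(1+\alpha\psi_a')=\prod_a(1+\alpha\psi_a)\cdot\exp\Big[\sum_{j\ge1}\frac{(-\alpha)^j}j\sum_a\{\psi_a^{\otimes j}-(\psi_a')^{\otimes j}\}\Big].
\]
The inner sum is an orthogonal projection of the function that defines $\Delta_j$. Hence
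\[
\|p-p'\|_2\le e^{t\ell}(e^D-1)\le2e^{t\ell}D.
\]

Let $\mathcal E$ be the set on which $\sum_{b=1}^{N+\ell}f_a(y_b)\ge N(1-t)$ for all $a$. By Hoeffding's inequality for the $N$ background points, $\mathcal E^c$ has probability at most $\ell e^{-2Nt^2/\kappa^2}$ under either law. For $y\in\mathcal E$, draw $\pi(1),\pi(2),\ldots$ in turn. Given the earlier draws, the mean of $f_a(y_{\pi(a)})$ is at least
\[
\frac{N(1-t)-\ell\kappa}{N+\ell}\ge1-t-\alpha^2(\kappa+1)\ge1-2t.
\]
Thus $p\ge(1-2t)^\ell\ge e^{-4t\ell}$ on $\mathcal E$. We finish by bounding $(\sqrt p-\sqrt{p'})^2$ by $(p-p')^2/p$ on $\mathcal E$ and by $p+p'$ on $\mathcal E^c$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Fix $\epsilon\in(0,1/10)$, and let $n$ be large. We have $\lambda\to\infty$ and $\lambda\le L$. Taking $j=2$ and $j=2+\lfloor L/(2\lambda)\rfloor$ in (\ref{Omega}), and then maximizing over real $j$, shows that
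\begin{equation}\label{Omegabounds}
\max\{2L,\ L^2/(4\lambda)\}\le\Omega^2\le9L^2/(4\lambda).
\end{equation}

We start with the upper bound. Let $j$ be a maximizer in (\ref{Omega}). If $j\ge3$, comparison with $j-1$ gives $(2j-3)\lambda\le L$. It follows that $j=2$ when $k>n$, that $(j-2)\lambda\le L/2$, and that $j=o(L)$. In particular, $(16eL/j)^j=n^{o(1)}$.

Use the Scenario 1 rule of Lemma~\ref{normalrule} with $T=(1-\epsilon)\Omega$, $B=A$ and $W=L$. Then
\[
T^2/j\le(1-\epsilon)\{L-(j-2)\lambda\}\le L-(j-2)\lambda-\epsilon L/2.
\]
The last term in Lemma~\ref{transfer}(a) is therefore at most $n^{-\epsilon/4+o(1)}$. The event $w>L$ has probability at most $2je^{-L^2/8}$, so the truncation term is $o(1/n)$. Consequently,
\[
\limsup\ \Omega R_1(n,k)\le(\pi/2+\epsilon)/(1-\epsilon).
\]

For the lower bound, assume for now that $k\le n$, so that $k=Le^{\lambda-1}$. We build two mean vectors that resemble interleaved lattices. There are four steps.

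\medskip\noindent\emph{Step 1: two configurations.} Now let
\[
T^2=\frac{1+\epsilon}{1-2\epsilon}\,\Omega^2,\qquad h_0=\frac{10L}T,\qquad v^2=\frac{h_0}{2\epsilon T},\qquad W_0=\lambda^{3/4}.
\]
Let $W_1$ be the least multiple of $\pi/T$ above $(1+\epsilon)W_0$. The integer $\ell=2W_1T/\pi$ is of order $L\lambda^{1/4}$. Define the entire function
\[
\beta(z)=\int_{-W_0}^{W_0}v^{-1}\phi\{(z-s)/v\}\,ds.
\]
For real $x$ we have $0<\beta(x)<1$, and for $|y|\le h_0$,
\[
|\beta(x+iy)|\le\beta(x)e^{y^2/(2v^2)}\le\beta(x)e^{\epsilon T|y|}.
\]
Since $W_0^2/v^2$ is of order $L\sqrt\lambda$, we have $\beta(\pm W_1)\le n^{-10}$. For the same reason, $\beta(x)\to1$ uniformly on $|x|\le(1-\epsilon)W_0$.

For $h\le h_0$ with $Th\ge L/36$, let $\mathcal C_h$ be the boundary of the rectangle $[-W_1,W_1]\times[-h,h]$. We have $|\cos Tz|\ge\sinh(Th)$ on its horizontal sides and $|\cos Tz|\ge1$ on its vertical sides. Since $n^{-10}\le e^{-Th}$, it follows that
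\begin{equation}\label{contour}
|\beta(z)/\cos Tz|\le3e^{-(1-\epsilon)Th}<1/2,\qquad z\in\mathcal C_h.
\end{equation}
By Rouch\'e's theorem, $\cos Tz-\beta(z)$ and $\cos Tz+\beta(z)$ each have exactly $\ell$ zeros inside $\mathcal C_h$. The multiples of $\pi/T$ cut $[-W_1,W_1]$ into $\ell$ cells, and both functions change sign in every cell. All these zeros are therefore real. Call them $x_1<\cdots<x_\ell$ and $x_1'<\cdots<x_\ell'$, respectively. In the cells where $\beta\to1$, the points $x_a$ and $x_a'$ are near opposite ends. Hence
\begin{equation}\label{sep}
d(x,x')\ge\Big\{\frac{1-\epsilon}{1+\epsilon}-o(1)\Big\}\frac\pi T.
\end{equation}

\medskip\noindent\emph{Step 2: their replicate distributions.} Let $s_1=\lceil W_1\rceil$ and $g=2s_1+1$. Let $Q$ have density $q=g^{-1}\sum_{s=-s_1}^{s_1}\phi(\cdot-s)$. For $x\in[s,s+1]$, the inequality of weighted means gives
\[
\phi(\cdot-x)\le e^{1/8}\{\phi(\cdot-s)+\phi(\cdot-s-1)\}.
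\]
Thus $\phi(\cdot-x)\le\kappa q$ for $|x|\le W_1$, with $\kappa=2g$. We bound the quantities $\Delta_j$ of Lemma~\ref{blanket} for $f_a=\phi(\cdot-x_a)/q$ and $f_a'=\phi(\cdot-x'_a)/q$.

Let $j\le j_0=\lceil8L/\lambda\rceil$ and $h=\min(T/j,h_0)$. By (\ref{Omegabounds}) we have $\Omega^2/j\ge L/36$, and so $Th\ge L/36$. Put $\Gamma(z)=\{\phi(\cdot-z)/q\}^{\otimes j}$. The argument principle and an integration by parts give
\[
\sum_a\{\Gamma(x_a)-\Gamma(x_a')\}=-\frac1{2\pi i}\oint_{\mathcal C_h}\Gamma'(z)\log\frac{1-\beta(z)/\cos Tz}{1+\beta(z)/\cos Tz}\,dz.
\]
Since $|\phi(\cdot-x-iy)|=e^{y^2/2}\phi(\cdot-x)$, on $\mathcal C_h$ we have
\[
\|\Gamma'(z)\|_{L_2(Q^{\otimes j})}\le j(1+h)\kappa^{j/2}e^{jh^2/2}.
\]
Combining this with (\ref{contour}) and $jh^2\le Th$ gives, uniformly in $j\le j_0$,
\begin{equation}\label{Deltaj}
\Delta_j^2\le n^{o(1)}\kappa^je^{-(1-2\epsilon)Th}\le n^{o(1)}\kappa^j\max\{e^{-(1+\epsilon)\Omega^2/j},\,n^{-8}\}.
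\end{equation}
For $j>j_0$ we use the trivial bound $\Delta_j\le2\ell\kappa^{j/2}$.

\medskip\noindent\emph{Step 3: a background from fixed means.} A \emph{group} consists of $g$ components with means $-s_1,\ldots,s_1$. Let $U_s$ be the uniform distribution on $[s,s+1]$. As a measure, $\cN(s,1)$ dominates each of $\phi(1)U_s$ and $\phi(1)U_{s-1}$. Fix a mean $s_0$ of the group. Use the first bound for $s<s_0$ and the second for $s>s_0$. The unordered law of the group then dominates $\phi(1)^g$ times the law of an unordered sample with one point from each of $U_{-s_1},\ldots,U_{s_1-1}$ and one from $\cN(s_0,1)$.

Now average over $s_0$. We find that a group can be generated so that, with probability $\phi(1)^g$, it consists of one point from $Q$ and $g-1$ points independent of it. Take $\lfloor\epsilon k/g\rfloor$ groups, and put
\[
N=\big\lfloor\phi(1)^g\lfloor\epsilon k/g\rfloor/2\big\rfloor=Le^{\lambda-o(\lambda)},
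\]
where we used $g=O(\lambda^{3/4})$. By Chernoff's bound, the groups supply at least $N$ independent points from $Q$, except with probability at most $e^{-N/4}$.

\medskip\noindent\emph{Step 4: the two hypotheses.} Let $m=\lfloor(1-\epsilon)k/\ell\rfloor\le e^\lambda$. Let $\mu$ consist of the groups, $m$ copies of $x$, and enough zeros to make $k$ entries. Define $\nu$ in the same way from $x'$. Since $\ell=o(k)$, (\ref{loss}) gives
\begin{equation}\label{sep2}
d(\mu,\nu)=\{1-\epsilon-o(1)\}\,d(x,x').
\end{equation}

In Lemma~\ref{blanket} we have $\alpha^2=e^{-\lambda+o(\lambda)}$ and $\kappa=e^{o(\lambda)}$. Hence $(\alpha^2\kappa)^j=n^{o(1)}e^{-j\lambda}$, uniformly in $j\le j_0$. The inequality
\[
\Omega^2/j+(j-2)\lambda\ge L
\]
holds for $j\ge2$ by (\ref{Omega}), and for $j=1$ by (\ref{Omegabounds}). It now follows from (\ref{Deltaj}) that
\[
e^{2\lambda}\alpha^{2j}\Delta_j^2\le n^{-1-\epsilon/36+o(1)},\qquad j\le j_0.
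\]
Also, $e^\lambda\sum_{j>j_0}\alpha^j\Delta_j\le n^{-3+o(1)}$. Therefore $e^{2\lambda}D^2\le n^{-1-\epsilon/36+o(1)}$. Take $t=e^{-\lambda/4}$. Then $\alpha\kappa\le t\le1/4$, $t\ell=o(L)$, and $Nt^2/(\kappa^2L)\to\infty$.

We pass from $\mu$ to $\nu$ by changing one copy of $x$ at a time. For one such change, condition on which groups supply a point from $Q$. If at least $N$ do, the tuple is the union of a sample as in Lemma~\ref{blanket} and of independent points whose law is unaffected by the change. By data processing, the convexity of $\cH^2$ and the triangle inequality for $\cH$, the tuple laws under $\mu$ and $\nu$ satisfy
\[
\cH^2\le m^2\big(4e^{6t\ell}D^2+2\ell e^{-2Nt^2/\kappa^2}+2e^{-N/4}\big)=o(1/n).
\]
Lemma~\ref{twopoint}, together with (\ref{sep}) and (\ref{sep2}), now yields
\[
\liminf\ \Omega R_1(n,k)\ge\frac\pi2\cdot\frac{(1-\epsilon)^2(1-2\epsilon)^{1/2}}{(1+\epsilon)^{3/2}}.
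\]

If $k>n$, carry out the construction with $k'=\lceil\sqrt n\rceil$ components. Both $k'$ and $k$ have $\Omega^2=2L$, and $k'\lfloor k/k'\rfloor/k\to1$. Lemma~\ref{twopoint} thus gives the same bound. Letting $\epsilon\to0$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm2}}

Clearly $R_1\le R_2\le R_3\le1$, where the last bound follows by using $Y_1$ as the estimator. On any range $c_1L\le k\le C_2L$ with fixed constants, the quantities $r(n,k)$, $n^{-1/(2k)}/k$, $\sqrt\lambda/L$ and $\lambda/L$ are all of order $1/L$. We prove the upper bounds first. For these we may assume that $n$ is large.

\medskip\noindent\emph{Upper bound for $k\le c_1L$.} For $S\subset\{1,\ldots,k\}$, put $\bar\varepsilon_S=n^{-1}\sum_i\prod_{a\in S}\varepsilon_{ia}$. Then
\begin{equation}\label{expand}
\frac{\hat p(z)}{p_\mu(z)}-1=\sum_{S\ne\emptyset}\bar\varepsilon_S\prod_{a\in S}(\mu_a-z)^{-1}.
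\end{equation}
On $\im z\ge h$ the modulus of this sum is at most $U\max(h^{-1},h^{-k})$, where $U=\sum_{S\ne\emptyset}|\bar\varepsilon_S|$. Hence $h(\mu)\le(U/\delta_k)^{1/k}+U/\delta_k$.

In Scenario 3 we have $\E U\le2^kn^{-1/2}$, so $\E U/\delta_k\le(C_1n^{-1/(2k)})^k$ for a constant $C_1$. Choose $c_1$ so that $C_1n^{-1/(2k)}\le1$ when $k\le c_1L$. Jensen's inequality then gives $\E h(\mu)\le2C_1n^{-1/(2k)}$. By Lemma~\ref{roots}, $\E\,d(\check\mu,\mu)\le Cn^{-1/(2k)}/k$.

\medskip\noindent\emph{Upper bound in Scenario 2 for $k>c_1L$.} Take $j$ as in Lemma~\ref{transfer}(b), so that $j\ge cL/(2\lambda)$. Use the rule of Lemma~\ref{normalrule} with $\epsilon=1$ and $T^2=cjL$. Since $2\sqrt{cLS}\le4cL+S/4$,
\[
\E_aA^2\le CL^2n^{4c}\,\E_ae^{S/3}\le CL^2n^{4c}3^{j/2}\le n^{1/15}
\]
for small $c$. Thus $R_2\le C/T+Cn^{-1/30}\le C\sqrt\lambda/L$.

\medskip\noindent\emph{Upper bound in Scenario 3 for $k>c_1L$.} Again take $j$ as in Lemma~\ref{transfer}(b). If $j\le5$, then $\lambda/L\ge c/6$ and the bound $R_3\le1$ suffices. Otherwise let $t=\lfloor(j-1)/5\rfloor\ge j/10$. We first locate the mean with a median. We then use polynomial approximation, as Tian et al.\ (2017) do for binomial replicates.

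Let $\tilde y$ be the median of $y_1,\ldots,y_{4t+1}$, and call the next $t$ replicates $y_1',\ldots,y_t'$. If $|\tilde y-\mu_a|>x$, then at least $2t+1$ of the first $4t+1$ replicates are farther than $x$ from $\mu_a$. This has probability at most $2^{4t+1}x^{-4t-2}$. Hence $\E_a|\tilde y-\mu_a|^{4t}\le C_3^t$ for a universal constant $C_3$.

Let $\Theta$ have the Jackson density on $[-\pi,\pi]$. This is an even trigonometric polynomial of degree at most $t$, with $\E|\Theta|\le C/t$. For $|v|\le1$, let $\omega_v$ be the law of $\cos(\arccos v+\Theta)$. Then $\int|x-v|\,\omega_v(dx)\le C/t$. The density of $\omega_v$ with respect to the arcsine law is
\[
1+2\sum_{l=1}^t\E\{\cos(l\Theta)\}\,\mathsf T_l(v)\mathsf T_l(x),
\]
where $\mathsf T_l$ is the Chebyshev polynomial of degree $l$. The absolute coefficients of $\mathsf T_l$ sum to at most $3^l$. So $\omega_v=\sum_{l=0}^tv^l\omega^{(l)}$ for signed measures $\omega^{(l)}$ on $[-1,1]$ whose total variations sum to at most $3^{t+1}$. The measure $\omega^{(0)}$ has mass one and the others have mass zero. We use this formula to define $\omega_v$ for all real $v$.

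For a constant $s\ge1$, define
\[
G(y,x)=\sum_{l=0}^t\omega^{(l)}\Big(-\infty,\frac{x-\tilde y}s\Big]\ \prod_{i=1}^l\frac{y_i'-\tilde y}s .
\]
This equals $\ind(x\ge\tilde y)$ when $|x-\tilde y|>s$. Hence (\ref{rule}) holds with $A=Cs^23^t\prod_{i=1}^t(1+|y_i'-\tilde y|)$. Given $\tilde y$, the mean of $G(y,x)$ is $\omega_v(-\infty,(x-\tilde y)/s]$, where $v=(\mu_a-\tilde y)/s$. Its $L_1$ distance from $\ind(x\ge\mu_a)$ is at most $Cs/t$ if $|v|\le1$, and at most $Cs3^t|v|^{4t}$ otherwise. Therefore
\[
b_a\le Cs/t+Cs(3C_3/s^4)^t\le C/t,
\]
once $s$ is fixed with $s^4\ge6C_3$. Conditioning on $\tilde y$ also gives $\E_aA^2\le C^t\le n^{1/15}$ for small $c$. Lemma~\ref{transfer}(b) now yields $R_3\le C\lambda/L$.

\medskip\noindent\emph{Lower bound in Scenario 1.} Let $Z\sim\cN(0,I_k)$ be independent of the random vectors $\theta$ and $\theta'$, each bounded or normal, and let $\E\theta=0$. By Jensen's inequality, the density of $\theta+Z$ is at least $e^{-\E\|\theta\|^2/2}$ times that of $Z$. Expanding the chi-squared distance then gives the usual moment bound (cf.\ Bandeira et al., 2020),
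\begin{equation}\label{moments}
\cH^2(\theta+Z,\theta'+Z)\le e^{\E\|\theta\|^2/2}\sum_{l\ge1}\frac{\|\E\theta^{\otimes l}-\E(\theta')^{\otimes l}\|^2}{l!}.
\end{equation}

For $\ell\ge2$, consider the Chebyshev configurations
\begin{equation}\label{cheb}
x_a=\cos(2a\pi/\ell),\qquad x_a'=\cos\{(2a+1)\pi/\ell\},\qquad a=1,\ldots,\ell,
\end{equation}
which Diakonikolas et al.\ (2016) used for a similar purpose. They are the roots of $\mathsf T_\ell-1$ and $\mathsf T_\ell+1$. Each sums to zero, and every symmetric polynomial of degree below $\ell$ takes the same value at both. Also $|F_x-F_{x'}|=1$ on $(-1,1)$, so $d(x,x')=2/\ell$.

Take $\ell=k$ and $t=n^{-1/(2k)}/5$. Let $\theta$ and $\theta'$ be uniformly random permutations of $tx$ and $tx'$. Their moments of order below $k$ agree, and (\ref{moments}) gives
\[
\cH^2\le4e^{k/2}\sum_{l\ge k}\frac{(kt^2)^l}{l!}\le4e^{3k/2}t^{2k}\le\frac1{4n}.
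\]
By Lemma~\ref{twopoint}, $R_1\ge n^{-1/(2k)}/(10k)$ for all $n$ and $k$. With blocks of size two, the same lemma gives $R_1\ge n^{-1/4}/C$. This settles the case of bounded $n$.

There are constants $n_0$ and $C_2$ such that $R_1\ge1/\Omega$ whenever $n\ge n_0$ and $k\ge C_2L$, since otherwise some sequence would contradict Theorem~\ref{thm1}. Together with (\ref{Omegabounds}), this proves (a).

\medskip\noindent\emph{Lower bound in Scenario 3.} By (a), we need only consider large $n$ and $k\ge C_2L$, with $C_2$ as large as we wish. By Lemma~\ref{twopoint} with $k'=\min(k,n)$, it suffices to construct two models when $k\le n$.

Let $\ell=\lceil8L/\lambda\rceil$, $N=\lceil k/2\rceil$ and $m=\lfloor k/(2\ell)\rfloor$. All components are Bernoulli. The first model has $m$ copies of the success probabilities $(1+x_a)/2$ from (\ref{cheb}). The second has $m$ copies of $(1+x_a')/2$. The remaining components, at least $N$ in number, have success probability $1/2$. The distance between the two mean vectors is $m/k\ge1/(4\ell)$.

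Apply Lemma~\ref{blanket} with $Q$ the fair Bernoulli law, $\kappa=2$ and $t=1/4$. We have $\Delta_j=0$ for $j<\ell$, and $\Delta_j\le2\ell\,2^{j/2}$ for all $j$. For large $C_2$ we have $\alpha\le1/8$ and $18\ell/k\le e^{-\lambda/2}$. Hence $D\le4\ell(4\ell/k)^{\ell/2}\le1$. Changing one copy at a time, we obtain
\[
\cH^2\le m^2\{64\ell^2(18\ell/k)^\ell+2\ell e^{-k/64}\}\le16k^2n^{-4}+k^2e^{-k/64}\le\frac1{4n}.
\]
Thus $R_3\ge1/(C\ell)\ge\lambda/(CL)$, which proves (b). The last assertion of the theorem follows from the formula for $\sqrt\lambda\,r(n,k)$. \qed

\subsection{Proof of Theorem \ref{thm3}}

We have $r(n,k)\le Cn^{-1/8}$ for $k\le3$, and $n^{-1/8}\le Cr(n,k)$ for $k\ge4$. The assertion is therefore equivalent to $R_4\asymp r(n,k)+n^{-1/8}$.

Since $R_4\ge R_1$, the lower bound needs proof only for $k=2,3$. Let $\theta$ be a uniformly random permutation of $(t,-t)$ or $(t,-t,0)$. Let $\theta'$ be centered normal with the same covariance matrix. Both are symmetric about zero, so their moments agree up to order three. The $l$th term of the series in (\ref{moments}) is at most $(Ct^2)^l$, so $\cH^2\le Ct^8$ for small $t$. After division by $\sqrt2$ and sorting, $\theta+Z$ and $\theta'+Z$ are tuples from two models in Scenario 4. Their mean vectors are at distance $\sqrt2t/k$. Taking $t$ to be a small multiple of $n^{-1/8}$ in Lemma~\ref{twopoint} proves the lower bound.

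For the upper bound we may assume that $n$ is large. We first estimate $\tau^2=\sigma^2(1-\rho)\in(0,2]$. Let $S_i$ be the sample variance within tuple $i$, and let $s_\mu^2$ be the sample variance of $\mu_1,\ldots,\mu_k$. The moments of the noncentral chi-squared distribution give
\[
u_1:=\E S_i=\tau^2+s_\mu^2,\qquad u_2:=\frac{k-1}2\var(S_i)=\tau^4+2\tau^2s_\mu^2.
\]
Solving for $\tau^2$, we find
\begin{equation}\label{tau}
\tau^2=\frac{u_2/u_1}{1+\sqrt{(1-u_2/u_1^2)^+}}.
\end{equation}

Estimate $u_1$ and $u_2$ by sample moments from the first half of the tuples. We have $\var(S_i)\le2u_1^2$. As a quadratic polynomial in normal variables, $S_i$ has kurtosis bounded by a universal constant. Both estimates thus have relative error at most $Cn^{-1/2}$ in $L_2$. Substitute them in (\ref{tau}) and truncate at $2$ to define $\hat\tau^2$. The square root is H\"older continuous of order $1/2$, so
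\begin{equation}\label{tauerr}
\E\min\{1,|\hat\tau^2/\tau^2-1|\}\le Cn^{-1/4}.
\end{equation}

For the second half of the tuples, generate independent $\cN(0,1)$ variables $\zeta_i$ and put
\[
X_{ia}'=X_{ia}-\bar X_i+\hat\tau\zeta_i/\sqrt k,
\]
where $\bar X_i$ is the mean of tuple $i$. The unordered versions of these vectors are observable. Given $\hat\tau$, they are i.i.d.\ normal with means $\mu_a^0=\mu_a-\bar\mu$ and covariance matrix
\[
\tau^2I_k+k^{-1}(\hat\tau^2-\tau^2)\mathbf 1\mathbf 1^\top.
\]
The grand mean estimates $\bar\mu=k^{-1}\sum_a\mu_a$ with mean absolute error at most $n^{-1/2}$. It remains to estimate $\mu^0$.

Suppose first that $k\le c_2L$, for a small constant $c_2$. Apply the estimator of Section~\ref{short} to the $X_i'$, and condition on $\hat\tau$. Let $\eta=|\hat\tau^2-\tau^2|^{1/2}$, and let $\varepsilon'_a$ be the new errors. Their variances are at most $2$, and their covariances have modulus $\eta^2/k\le2/k$. Wick's formula gives, with $\zeta\sim\cN(0,1)$,
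\[
\Big|\E\prod_{a\in S}\varepsilon_a'\Big|\le\eta^{|S|},\qquad \E\prod_{a\in S}(\varepsilon_a')^2\le\E(2+2\zeta^2/k)^k\le C^k.
\]
Split each coefficient in (\ref{expand}) into its conditional mean and a centered part. Let $U$ be the sum of the moduli of the centered parts, so that $\E U\le C^kn^{-1/2}$. On $\im z\ge h$, the modulus of (\ref{expand}) is at most
\[
U\max(h^{-1},h^{-k})+(1+\eta/h)^k-1.
\]
Hence $h(\mu^0)\le(2U/\delta_k)^{1/k}+2U/\delta_k+4k\eta/\delta_k$. By (\ref{tauerr}), $\E\eta\le Cn^{-1/8}$. For small $c_2$, Lemma~\ref{roots} now bounds the risk by
\[
Cn^{-1/(2k)}/k+Ce^{2k}n^{-1/8}.
\]
For $k\le8$ the second term is at most $Cn^{-1/8}$. For $8<k\le L/48$ it is at most $Cn^{-1/16}/k\le Cr(n,k)$.

Finally, suppose that $k>c_2L$, so that $r(n,k)\ge1/(CL)$. Keep only $n'=\lfloor n^{1/8}\rfloor$ of the vectors $X_i'$. In this range $r(n',k)\le Cr(n,k)$. Given $\hat\tau$, the total variation distance between the law of $X_i'$ and $\cN(\mu^0,\tau^2I_k)$ is at most $C\min\{1,|\hat\tau^2/\tau^2-1|\}$. By (\ref{tauerr}), we can couple the $n'$ vectors with an i.i.d.\ sample from $\cN(\mu^0,\tau^2I_k)$ so that the two samples differ with probability at most $Cn^{-1/8}$.

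Apply the Scenario 2 estimator, rescaled for the variance bound $2$. If the result is farther than $L$ from the first of the tuples, say $Y'$, replace it by $Y'$. This replacement increases the loss only when $d(Y',\mu^0)>L/2$. Since $\E\,d(Y',\mu^0)^2\le2$, the risk on the ideal sample is at most $Cr(n',k)+C/L$. The loss never exceeds $L+d(Y',\mu^0)$, so failure of the coupling adds at most $CLn^{-1/16}$. The total is at most $Cr(n,k)$, and the proof is complete. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Balle, B., Bell, J., Gasc\'on, A. and Nissim, K. (2019). The privacy blanket of the shuffle model. \emph{CRYPTO 2019}. arXiv:1903.02837.

Bandeira, A. S., Niles-Weed, J. and Rigollet, P. (2020). Optimal rates of estimation for multi-reference alignment. \emph{Math. Stat. Learn.} 2. arXiv:1702.08546.

Brunel, V.-E. (2019). Learning rates for Gaussian mixtures under group action. \emph{COLT 2019}. arXiv:1902.11176.

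Chen, J., Li, P., Qin, J. and Yu, T. (2019). Test for homogeneity with unordered paired observations. arXiv preprint.

Dedecker, J. and Michel, B. (2013). Minimax rates of convergence for Wasserstein deconvolution with supersmooth errors in any dimension. \emph{J. Multivariate Anal.} 122.

Dertinger, T., Colyer, R., Iyer, G., Weiss, S. and Enderlein, J. (2009). Fast, background-free, 3D super-resolution optical fluctuation imaging (SOFI). \emph{Proc. Natl. Acad. Sci. USA} 106.

Diakonikolas, I., Kane, D. M. and Stewart, A. (2016). Properly learning Poisson binomial distributions in almost polynomial time. \emph{COLT 2016}. arXiv:1511.04066.

Dou, Z., Fan, Z. and Zhou, H. (2024). Rates of estimation for high-dimensional multi-reference alignment. \emph{Ann. Statist.} 52. arXiv:2205.01847.

Fan, Z., Sun, Y., Wang, T. and Wu, Y. (2023). Likelihood landscape and maximum likelihood estimation for the discrete orbit recovery model. \emph{Comm. Pure Appl. Math.} 76. arXiv:2004.00041.

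Han, Y. and Niles-Weed, J. (2024). Approximate independence of permutation mixtures. arXiv:2408.09341.

Hinkley, D. V. (1973). Two-sample tests with unordered pairs. \emph{J. Roy. Statist. Soc. B} 35.

Hundrieser, S., Manole, T., Litskevich, D. and Munk, A. (2025). Local Poisson deconvolution for discrete signals. arXiv:2508.00824.

Kirshner, S., Parise, S. and Smyth, P. (2003). Unsupervised learning with permuted data. \emph{ICML 2003}.

Li, P. and Qin, J. (2011). A new nuisance-parameter elimination method with application to the unordered homologous chromosome pairs problem. \emph{J. Amer. Statist. Assoc.} 106.

McIntyre, J. and Stefanski, L. A. (2011). Density estimation with replicate heteroscedastic measurements. \emph{Ann. Inst. Statist. Math.} 63.

Miller, F., Friede, T. and Kieser, M. (2009). Blinded assessment of treatment effects utilizing information about the randomization block length. \emph{Stat. Med.} 28.

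Rigollet, P. and Weed, J. (2019). Uncoupled isotonic regression via minimum Wasserstein deconvolution. \emph{Inf. Inference} 8. arXiv:1806.10648.

Romanov, E., Bendory, T. and Ordentlich, O. (2021). Multi-reference alignment in high dimensions: sample complexity and phase transition. \emph{SIAM J. Math. Data Sci.} 3. arXiv:2007.11482.

Schwartz, O. and Oron, D. (2012). Improved resolution in fluorescence microscopy using quantum correlations. \emph{Phys. Rev. A} 85.

Tian, K., Kong, W. and Valiant, G. (2017). Learning populations of parameters. \emph{NeurIPS 2017}. arXiv:1709.02707.

Vaaler, J. D. (1985). Some extremal functions in Fourier analysis. \emph{Bull. Amer. Math. Soc.} 12.

van der Meulen, E. A. (2005). Are we really that blind? \emph{J. Biopharm. Statist.} 15.

Vlasenko, S., Mikhalychev, A. B., Karuseichyk, I. L., Lyakhov, D. A., Michels, D. L. and Mogilevtsev, D. (2020). Optimal correlation order in super-resolution optical fluctuation microscopy. arXiv:2009.10042.

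\endgroup
\end{document}
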